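\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\spn}{\operatorname{spn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Ternary Quadratic Forms and the Larger Sieve]
{Ternary Quadratic Forms, the Larger Sieve \\ and Problems of Ramanujan and Kaplansky.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every odd integer $M>10^{200}$ can be written as
\[
M=x^2+y^2+10z^2,\qquad x,y,z\in\Z,
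\]
and that Kaplansky's three undecided ternary forms represent every odd $M>10^{140}$.
More generally, we prove the Duke--Schulze-Pillot theorem with numerical constants for every
positive ternary form. This reduces the regularity of the fourteen remaining
Jagy--Kaplansky--Schiemann candidates to a specified finite range.
The proof uses neither subconvexity nor modular forms of half-integral weight. It combines
Gallagher's larger sieve with the Ramanujan bound in weight two and the recently
established zero-free half-plane $\re s>7/8$ for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Let
\[
\phi(q):=\sum_{n=-\infty}^{\infty}q^{n^2},\qquad |q|<1.
\]
The coefficient of $q^M$ in $\phi(q)^2\phi(q^{10})$ counts the representations of $M$ by
\begin{equation}
x^2+y^2+10z^2.
\label{ram}
\end{equation}
No congruence forces this coefficient to vanish when $M$ is odd. Nevertheless, Ramanujan \cite{Ram}
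found that it does vanish for
\[
M=3,7,21,31,33,43,67,79,87,133,217,219,223,253,307,391.
\]
The numbers $679$ and $2719$ were added later, and the list is conjectured to be complete.

Two other well-known problems are of the same kind. Kaplansky \cite{Kap} asked whether the forms
\begin{equation}
\begin{gathered}
x^2+2y^2+5z^2+xz,\qquad x^2+3y^2+6z^2+xy+2yz,\\
x^2+3y^2+7z^2+xy+xz
\end{gathered}
\label{kap}
\end{equation}
represent all odd positive integers. An affirmative answer is the one hypothesis in Rouse's
$451$-theorem \cite{Rou}. Next, a form is called regular if it represents every positive integer that it
represents locally. Jagy, Kaplansky and Schiemann \cite{JKS} showed that there are at most $913$ primitive regular
positive ternary forms. After the work of Oh \cite{Oh}, fourteen of their candidates remain undecided.

These three problems were solved by Ono and Soundararajan \cite{OS}, Rouse \cite{Rou} and Lemke Oliver \cite{LO},
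respectively, assuming the Riemann hypothesis both for Dirichlet $L$-functions and for $L$-functions of
modular forms. As far as we know, without such assumptions no numerical bound for the last exception has been
given in any of them. In Section 4 we shall prove

\begin{theorem}\label{t1}
The form \eqref{ram} represents every odd $M>10^{200}$. Each form in \eqref{kap} represents every odd
$M>10^{140}$.

If the Riemann hypothesis holds for the zeta functions of imaginary quadratic fields, then these bounds
can be replaced by $10^{60}$ and $10^{42}$.
\end{theorem}

To state the general result we need some notation. The discriminant of a positive integral form
$f=ax^2+by^2+cz^2+ryz+szx+txy$ is
\[
D:=4abc+rst-ar^2-bs^2-ct^2,\qquad\text{and we put}\qquad D^*:=D\prod_{p|D}\Big(1+\frac1p\Big).
\]
Let $R^*_f(M)$ be the number of primitive representations of $M$ by $f$. The weighted average of this
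number over the classes in the spinor genus of $f$ is
\[
R^*_{\spn f}(M):=\sum_{f'\in\spn f}\frac{R^*_{f'}(M)}{|\Aut(f')|}\Big/\sum_{f'\in\spn f}\frac{1}{|\Aut(f')|}.
\]
Weighted averages can be evaluated exactly. For instance, Berkovich and Jagy \cite{BJ} derived identities
for sums over genera from modular equations. Such an identity bounds each $R^*_f(M)$ from above, and upper
bounds of this kind are the source of their positivity theorems. The three problems above require a bound
from below. In Section 5 we obtain both.

\begin{theorem}\label{t2}
Let $f$ be any positive integral ternary form, let $0<\epsilon\le1$, and put
\[
A:=50\log\frac{D^*}{\epsilon^2}+300.
\]
If $M\ge A^{3A/2}$ and $R^*_{\spn f}(M)\neq0$, then
\[
\left|\frac{R^*_f(M)}{R^*_{\spn f}(M)}-1\right|<\epsilon.
\]
\end{theorem}

\noindent
There is no restriction on the square factors of $M$ or on $\gcd(M,D)$. We have the following

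\begin{cor}\label{c1}
Let $M_0:=A^{3A/2}$, where $A=50\log D^*+300$.
\begin{enumerate}
\item[(i)] The form $f$ represents every locally represented positive integer whose square free part is at least $M_0$.
\item[(ii)] The form $f$ is regular if and only if it represents every locally represented positive integer less than $M_0$.
\end{enumerate}
If $D\le10^6$, then $M_0<10^{4800}$. This covers the fourteen undecided forms of \cite{JKS}.
\end{cor}

Let us compare these statements with earlier work. Linnik \cite{Lin} treated large $M$ under the condition
that a fixed prime splits in $\Q(\sqrt{-DM})$. He also observed that information on the zeros of Dirichlet
$L$-functions can replace this condition. Duke and Schulze-Pillot \cite{DSP} removed the condition by means of
the estimates of Iwaniec \cite{Iw} and Duke \cite{Du1} for cusp forms of half-integral weight, and Duke \cite{Du2}
obtained a threshold polynomial in $D$ for square free $M$. Those results were ineffective because they relied on
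Siegel's theorem. Now that Landau--Siegel zeros have been excluded, this route is effective in principle.
Wang \cite{Wang} has carried it out for $x^2+y^2+25z^2$, without computing the threshold.

As $D\to\infty$ our threshold is $D^{O(\log\log D)}$, so it grows faster than Duke's. What is new is
that it contains no undetermined constant, and that it comes from a different and much shorter argument.
Our ranges are far too long for a computer search. Thus the three conjectures themselves are not settled here.

The one recent ingredient is the quasi-Riemann hypothesis \cite{OAI}, quoted below as Theorem \ref{qrh}.
A proof of the full Riemann hypothesis for Dirichlet $L$-functions is presented in the preprint \cite{Liu}.
We do not use it. It would make the second half of Theorem \ref{t1} unconditional, since we assume nothing
about $L$-functions of modular forms.

Here is the idea of the proof. Modulo a split prime $p$, a representation of $M$ singles out two of the $p+1$
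neighbors of the form that represents it, and these neighbors also represent $M$. If some classes in the
genus miss $M$, then the representations of $M$ must avoid some directions modulo every split prime.
Gallagher's larger sieve \cite{Ga} shows that the missing classes can carry at most about half of the mass.
On the other hand, raising the level by one small split prime essentially squares the proportion of
classes that remain. A few such steps give a contradiction.

The action of split primes and the counting of pairs of representations go back to Linnik. The use of
Ramanujan graphs in this setting is due to Ellenberg, Michel and Venkatesh \cite{EMV}. Averaging a test
function over its translates by small split primes, as we do in Section 5, appears in \cite{Ven}; see also \cite{BBR}.
Our main new step is Lemma \ref{key}, which replaces Linnik's basic lemma and the divisor sums in it.

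In Section 2 we count split primes. In Section 3 we pass to quaternion orders and prove the sieve inequality.
Section 4 treats the forms \eqref{ram} and \eqref{kap}, and Section 5 treats the general form.

\section{Split primes and the zeros of quadratic $L$-functions.}

The following is contained in Theorem 1.1 of the preprint \cite{OAI}, which is accompanied by a formal verification.

\begin{theorem}\label{qrh}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\re s>7/8$.
\end{theorem}

Throughout, $K$ is an imaginary quadratic field with discriminant $-d$ and character $\chi$, and
$\oo\subset K$ is an order with discriminant $-\Delta$ and class number $h$. We write
\[
\ell:=\log\Delta.
\]
We suppose that $\zeta_K(s)=\zeta(s)L(s,\chi)$ has no zero with $\re s>1-1/\kappa$, and we consider two cases:
\begin{equation}
\begin{aligned}
\kappa&=8, & \ell&\ge300, & y&:=\big(0.7(\ell+80)\big)^8;\\
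\kappa&=2, & \ell&\ge80, & y&:=\big(1.8(\ell+20)\big)^2.
\end{aligned}
\label{cases}
\end{equation}
By Theorem \ref{qrh}, the assumption on zeros always holds with $\kappa=8$. The case $\kappa=2$ is needed only for the
second half of Theorem \ref{t1}. The next lemma is an explicit formula argument in the manner of Bach \cite{Bach}.

\begin{lemma}\label{split}
Let $Q$ be a multiple of $\Delta$ with $\log Q\le2\ell$. Let $\PP$ be the set of primes $p>\sqrt y$ that
split in $K$ and do not divide $Q$. Then for $x\ge y$
\begin{equation}
S(x):=\sum_{p\in\PP,\ p\le x}2\log p\,\log\frac xp>x\Big(1-\Big(\frac yx\Big)^{1/\kappa}\Big).
\label{S}
\end{equation}
In particular, $\PP$ contains a prime $p\le y$. Moreover,
\begin{equation}
h\ge 7e^{\ell/2}\ell^{-2}.
\label{h}
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ run over the nontrivial zeros of $\zeta_K$, with conjugate zeros taken together, and write $\beta=\re\rho$.
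The zeros are symmetric under $\rho\mapsto1-\rho$, so $1/\kappa\le\beta\le1-1/\kappa$.
Put $c=\log(\sqrt d/2\pi)$. The Hadamard product gives
\begin{equation}
-\frac{\zeta_K'}{\zeta_K}(s)=\frac1{s-1}+c+\frac{\Gamma'}{\Gamma}(s+1)-\sum_\rho\frac1{s-\rho}.
\label{had}
\end{equation}
Take $s=\sigma:=1+1/(5\kappa)$. The left side is positive and $c+\frac{\Gamma'}{\Gamma}(\sigma+1)<\ell/2$. Also,
\[
\re\frac1{1-\rho}\le\frac{\sigma-\beta}{1-\beta}\re\frac1{\sigma-\rho}\le\frac65\re\frac1{\sigma-\rho}.
\]
Hence,
\begin{equation}
H:=\sum_\rho\re\frac1\rho=\sum_\rho\re\frac1{1-\rho}\le0.6(\ell+10\kappa).
\label{H}
\end{equation}

Next, we integrate \eqref{had} against $x^s/s^2$ and move the contour to the left. We find that
$U(x):=\sum_{n\le x}\Lambda(n)(1+\chi(n))\log(x/n)$ equals
\[
x-\sum_\rho\frac{x^\rho}{\rho^2}+\big(H+c-1+\Gamma'(1)\big)\log x+\sum_\rho\frac1{\rho^2}
+\Big(\zeta(2)-1-\sum_{j\ge1}\frac{x^{-j}}{j^2}\Big).
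\]
The last bracket is positive, and $c-1+\Gamma'(1)>-3$ because $d\ge3$.
Since $\log x\ge\kappa$, we have $\sum|\rho|^{-2}\le\kappa H\le H\log x$. For the same reason $x^\beta/\beta$
increases for $\beta\ge1/\kappa$. As $|x^\rho/\rho^2|=(x^\beta/\beta)\re(1/\rho)$, it follows that
\[
U(x)\ge x-\frac{\kappa}{\kappa-1}Hx^{1-1/\kappa}-3\log x.
\]

By Theorems 9 and 13 in \cite{RS},
\[
\sum_{p\le t}\log p<1.02\,t,\qquad \sum_{p^j\le t,\ j\ge2}\log p<1.43\sqrt t.
\]
So the higher prime powers contribute at most $2\int_1^x1.43\,t^{-1/2}dt<6\sqrt x$ to $U(x)$.
The primes that are at most $\sqrt y$ or divide $Q$ contribute at most $(2.04\sqrt y+4\ell)\log x$, and
inert primes contribute nothing. In both cases of \eqref{cases},
\[
(2.04\sqrt y+4\ell+3)\log x\le5\sqrt y\log x\le5\sqrt x\log y.
\]
Using \eqref{H}, we obtain
\[
S(x)\ge x-\frac{0.6\kappa}{\kappa-1}(\ell+10\kappa)x^{1-1/\kappa}-(6+5\log y)\sqrt x.
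\]
If $\kappa=2$, then $6+5\log y<0.6(\ell+20)$. If $\kappa=8$, then $6+5\log y<\frac1{70}(\ell+80)y^{3/8}$.
In either case \eqref{S} follows.

Finally, take $Q=\Delta$ and $x=\sqrt\Delta/2$. Then $x\ge10^\kappa y$, and so $S(x)>0.9x$.
Each term of $S(x)$ is at most $\ell^2/8$, so there are at least $3.6\sqrt\Delta/\ell^2$ terms.
Each of these primes is the first coefficient of two reduced primitive binary forms of discriminant $-\Delta$.
This proves \eqref{h}.
\end{proof}

\section{Ternary forms, quaternion orders and the larger sieve.}

We begin with standard facts about quaternion orders, for which we refer to Voight's book \cite{Voi}.
A hat denotes the finite adelic completion. Let $\OO$ be an order of reduced discriminant $D$ in a definite
quaternion algebra $B$ over $\Q$. Put
\[
X=X(\OO):=B^\times\backslash\widehat B^\times/\widehat\OO^\times,\qquad
\OO_g:=B\cap g\widehat\OO g^{-1}\quad(g\in\widehat B^\times).
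\]
For each $x$ in the finite set $X$ we fix a representative $g_x$, and we write $\OO_x=\OO_{g_x}$ and
$w(x)=|\OO_x^\times/\{\pm1\}|$. Always $w(x)\le12$. Eichler's mass formula (Chapters 25, 26 in \cite{Voi}) says that
\begin{equation}
m:=\sum_{x\in X}\frac1{w(x)}=\frac D{12}\prod_{p|D}\frac{1-p^{-2}}{1-e_pp^{-1}}\le\frac{D^*}{12},
\label{mass}
\end{equation}
where $e_p\in\{-1,0,1\}$ is the Eichler symbol. The invariant probability measure $\mu$ on the compact space
$B^\times\backslash\widehat B^\times$ gives the point $x$ the weight $\mu(x)=1/(m\,w(x))$.
We regard functions on $X$ as functions on this space. Inner products and norms are those of $L^2(\mu)$.

The reduced norm maps $X$ onto the finite group
\[
\CC:=\widehat\Q^\times/\Q_{>0}\nrd(\widehat\OO^\times).
\]
We call its fibers \emph{components}. They all have the same measure. Let $\Pi$ be the operator that
replaces a function by its average on each component.

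Let $p\nmid D$. We identify $\OO_x\otimes\Z_p$ with $M_2(\Z_p)$. For each line $\lambda\subset\mathbf F_p^2$ we choose a
matrix $\pi_\lambda$ of determinant $p$ whose image modulo $p$ is $\lambda$, and we let $x_\lambda$ be the class
of $\pi_\lambda g_x$. The Hecke operator
\[
T_pF(x):=\sum_\lambda F(x_\lambda)
\]
is self-adjoint and commutes with $\Pi$.

\begin{theorem}\label{rama}
If $p\nmid D$ and $\Pi F=0$, then $\|T_pF\|\le2\sqrt p\,\|F\|$.
\end{theorem}

\noindent
Indeed, such an $F$ is orthogonal to the one-dimensional automorphic representations. By the
Jacquet--Langlands correspondence \cite{JL}, the eigenvalues of $T_p$ on $\ker\Pi$ are therefore the $p$th coefficients
of weight two newforms of level prime to $p$. These are at most $2\sqrt p$ in absolute value
(Eichler and Shimura; see also Th\'eor\`eme 8.2 in \cite{Del}).

Now let $K\subset B$ be a quadratic field, and let $\oo=K\cap\OO=\Z[s]$ have discriminant $-\Delta<-4$.
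Let $\nu$ be the invariant probability measure on $K^\times\backslash\widehat K^\times$, viewed as a measure on
$B^\times\backslash\widehat B^\times$. Thus $h\nu(x)$ is the number of classes in
$\operatorname{Pic}(\oo)=K^\times\backslash\widehat K^\times/\widehat\oo^\times$ that map to $x$. Define
\[
E_x:=\{\gamma^{-1}s\gamma:\ \gamma\in B^\times,\ \gamma g_x\in\widehat K^\times\widehat\OO^\times\}\subset\OO_x.
\]
An element of $E_x$ determines $\gamma$ up to left multiplication by $K^\times$. So it determines the class in
$\operatorname{Pic}(\oo)$ of any $t\in\widehat K^\times$ with $\gamma g_x\in t\widehat\OO^\times$. The elements belonging to a
given class form one orbit under conjugation by $\OO_x^\times$, with stabilizer $\{\pm1\}$. Hence,
\begin{equation}
|E_x|=w(x)\,h\,\nu(x).
\label{E}
\end{equation}

By class field theory, the image of $\widehat K^\times$ in $\CC$ has index $1$ or $2$, and $\nu$ induces the uniform
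measure on that image. Therefore
\begin{equation}
\nu(X')/\mu(X')\in\{0,1,2\}\quad\text{for every component }X'.
\label{comp}
\end{equation}
The value $0$ occurs only if the index is $2$. In that case $K$ is unramified at every $p\nmid D$, because
$\nrd(\OO_p^\times)=\Z_p^\times$ for such $p$.

Let us connect this with ternary forms. Let $f$ have discriminant $D$, and let $\OO$ be its even Clifford order,
which has reduced discriminant $D$. Let $L$ be the set of trace zero elements in the dual of $\OO$ with respect to
the pairing $\trd(uv)$. Then $f$ is equivalent to the form $D\cdot\nrd$ on $L$ (Chapter 22 in \cite{Voi}).
The rotation group of this form is $B^\times/\Q^\times$, acting by conjugation, and the spinor norm is $\nrd$.
So the lattices $L_g=B\cap g\widehat Lg^{-1}$ run through the genus of $f$. The $\mu$-measure of the set of $g$ that give
a class $f'$ is proportional to $1/|\Aut(f')|$.

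A spinor genus corresponds to a union of components. These components are permuted transitively by the
stabilizer of $\widehat L$, acting on the right, and this action does not change $L_g$. Consequently,
$R^*_{\spn f}(M)$ is the $\mu$-average of $R^*_{L_g}(M)$ over the component of $g=1$.

\begin{lemma}\label{dict}
Suppose that $M>4D$ is primitively represented by the genus of $f$. Then
\begin{equation}
R^*_{L_{g_x}}(M)=\sum_j\frac{h_j}{m}\,\frac{\nu_j(x)}{\mu(x)}\qquad(x\in X),
\label{sum}
\end{equation}
where the sum is finite and nonempty. Here $h_j$ and $\nu_j$ are the class number and the measure attached to an
order $\OO_{g_j}$ and a subfield $K\cong\Q(\sqrt{-DM})$ of $B$, and $X(\OO_{g_j})$ is identified with $X$ by
$g\mapsto gg_j$. The corresponding discriminants satisfy $\Delta_j\ge M/D$.
\end{lemma}

\begin{proof}
Fix $v\in B$ with $\trd v=0$ and $D\nrd v=M$, and let $K=\Q(v)$. The set of $g$ such that $v$ is a primitive
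vector of $L_g$ is a nonempty union of double cosets $\widehat K^\times g_j\widehat\OO^\times$.
By the Skolem--Noether theorem, the primitive vectors of $L_{g_x}$ with value $M$ are the elements
$\gamma^{-1}v\gamma$ such that $\gamma g_x$ lies in one of these double cosets. By \eqref{E}, the $j$th double coset
accounts for $w(x)h_j\nu_j(x)$ of them, provided $\Delta_j>4$. This gives \eqref{sum}. The sum is finite because each
double coset accounts for at least one vector in one of finitely many lattices.

If $K\cap\OO_{g_j}=\Z[s]$, then $2s-\trd s$ lies in $L_{g_j}\cap\Q v=\Z v$. Hence,
$\Delta_j=\nrd(2s-\trd s)\ge\nrd v=M/D>4$.
\end{proof}

We return to a single pair $(\OO,K)$. Let $p\nmid\Delta D$ split in $K$. The minimal polynomial of $s$ has two
distinct roots modulo $p$. For each root $\alpha$, every $e\in E_x$ has a unique eigenline in $\mathbf F_p^2$ with
eigenvalue $\alpha$. For $x\in\supp\nu$, let $a_x(\lambda)$ be the proportion of $e\in E_x$ for which this line is $\lambda$.
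We define
\[
C(p,\alpha):=\sum_{x}\nu(x)\sum_\lambda a_x(\lambda)^2.
\]

Write $\oo\otimes\Z_p=\Z_p\times\Z_p$, with the first factor corresponding to $\alpha$. Let $\varpi\in\widehat K^\times$
have component $(1,p)$ at $p$ and $1$ elsewhere. Suppose that $e=\gamma^{-1}s\gamma$ belongs to the class of $t$ and has
$\alpha$-eigenline $\lambda$. Then we may take $\pi_\lambda=\gamma^{-1}\varpi\gamma$, so $x_\lambda$ is the class
of $\varpi t$. Since multiplication by $\varpi$ permutes $\operatorname{Pic}(\oo)$, we have
\begin{equation}
\sum_x\nu(x)\sum_\lambda a_x(\lambda)F(x_\lambda)=\int F\,d\nu
\label{stat}
\end{equation}
for every function $F$ on $X$. We can now prove the central lemma.

\begin{lemma}\label{key}
Assume \eqref{cases} and $\log D\le\ell$. Let $a,b\ge0$ be such that
\[
\big(a(p+1)+b\sqrt p\,\big)\,C(p,\alpha)\ge1
\]
for all split primes $p\nmid\Delta D$ and both roots $\alpha$. Suppose that
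\[
Y\ge y,\qquad \tau\ge a+\frac{1.22(a+b)}{\sqrt Y},\qquad 0<Z\le\frac{h}{m\,\mu(\supp\nu)}.
\]
Then
\begin{equation}
\log\frac{Z}{\tau Y}\le\tau\ell+\kappa.
\label{keyineq}
\end{equation}
\end{lemma}

\begin{proof}
Let $e\ne e'$ lie in $E_x$. They have the same trace, and their trace zero parts have norm $\Delta/4$.
So $\nrd(e-e')$ is an integer between $1$ and $\Delta$. If $e$ and $e'$ have the same $\alpha$-eigenline, then $p$
divides this integer. If this happens for both roots, then $e\equiv e'\pmod p$, and $p^2$ divides it.
Thus the sum of $\log p$ over all $(p,\alpha)$ at which the eigenlines agree is at most $\ell$.
Averaging over pairs, we get
\[
\sum_{p,\alpha}\log p\,\Big(\sum_\lambda a_x(\lambda)^2-\frac1{|E_x|}\Big)\le\ell,
\]
where every term is nonnegative. By \eqref{E},
\[
\sum_{x\in\supp\nu}\frac{\nu(x)}{|E_x|}=\frac{m\,\mu(\supp\nu)}h\le\frac1Z.
\]
Hence,
\begin{equation}
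\sum_{p,\alpha}\log p\,\max\Big(C(p,\alpha)-\frac1Z,\,0\Big)\le\ell.
\label{sieve}
\end{equation}

Put $P=Z/\tau$. We may assume that $P>Y$. Let
\[
W(p):=\int_{\max(p,Y)}^\infty\log\frac tp\;\frac{dt}{t^2}=
\begin{cases}1/p,&p\ge Y,\\ (1+\log(Y/p))/Y,&p<Y.\end{cases}
\]
For $0<u\le1$ we have $u(1-\log u)\le1$ and $\sqrt u\,(1-\log u)<1.22$. It follows that $pW(p)\le1$ and
$\sqrt p\,W(p)\le1.22/\sqrt Y$. Therefore $(a(p+1)+b\sqrt p)W(p)\le\tau$, and so $W(p)\le\tau C(p,\alpha)$.
For $p\le P$ this yields
\[
\int_{\max(p,Y)}^P\log\frac tp\;\frac{dt}{t^2}\le W(p)-\frac1P\le\tau\Big(C(p,\alpha)-\frac1Z\Big).
\]
We multiply by $\log p$ and sum over both roots and over the primes $p\le P$ in the set $\PP$ of
Lemma \ref{split}, with $Q=\Delta D$. By \eqref{sieve} and \eqref{S},
\[
\tau\ell\ge\int_Y^PS(t)\frac{dt}{t^2}\ge\log\frac PY-\int_y^\infty\Big(\frac yt\Big)^{1/\kappa}\frac{dt}t
=\log\frac PY-\kappa.\qedhere
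\]
\end{proof}

We shall apply this lemma after raising the level. For $p$ and $\varpi$ as above, put
\[
\OO':=\OO\cap\OO_\varpi,\qquad F^\varpi(g):=F(g\varpi).
\]
The order $\OO'$ is an Eichler order of level $p$ at $p$, and it agrees with $\OO$ elsewhere. So it has reduced
discriminant $Dp$ and mass $(p+1)m$. Passing from $\OO$ to $\OO'$ does not change $\oo$, $\nu$, $\CC$ or $\Pi$.
If $F$ is a function on $X(\OO)$, then both $F$ and $F^\varpi$ are functions on $X(\OO')$, and
\begin{equation}
\int F^\varpi d\nu=\int F\,d\nu,\qquad \|F^\varpi\|=\|F\|,\qquad
\langle F,F^\varpi\rangle=\frac{\langle F,T_pF\rangle}{p+1}.
\label{shift}
\end{equation}
The first two identities hold by invariance of the measures. The third follows on averaging over $\OO_p^\times$.

Suppose that $k$ satisfies
\begin{equation}
\log D+k\log y\le\ell.
\label{room}
\end{equation}
Applying Lemma \ref{split} $k$ times, we find distinct split primes $p_1,\dots,p_k$ in $(\sqrt y,y]$ that do not divide
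$\Delta D$. Let $\varpi_1,\dots,\varpi_k$ be the corresponding ideles. Raising the level at each $p_i$ in turn, we obtain
orders $\OO=\OO^{(0)}\supset\dots\supset\OO^{(k)}$. By \eqref{room}, Lemma \ref{key} applies to $\OO^{(k)}$. If $m_k$ is the
mass of this order, then
\begin{equation}
m_k\le m(y+1)^k,\qquad \frac{2\sqrt{p_i}}{p_i+1}\le\eta:=2y^{-1/4}.
\label{tower}
\end{equation}

\section{Ternary forms with discriminant $38$, $40$, $62$ and $74$.}

In this section we prove Theorem \ref{t1}. We need four facts about each of the forms $f$ in \eqref{ram}, \eqref{kap}.
\begin{enumerate}
\item[(a)] The genus of $f$ primitively represents every odd $M>0$.
\item[(b)] The group $\CC$ is trivial.
\item[(c)] The mass $m$ is at most $6$.
\item[(d)] The classes other than $f$ have measure at most $\theta_0$, where $\theta_0=2/3$ for \eqref{ram} and
$\theta_0=2/5$ for \eqref{kap}.
\end{enumerate}

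Each form represents all odd residues modulo $8$. Over $\Z_p$ with $p$ odd, each contains a hyperbolic plane.
This is automatic for $p\nmid D$. For $p=5,19,31,37$ it is seen by putting $z=0$, since $-1,-2,-11,-11$ are squares
modulo these primes, respectively. This proves (a).

For \eqref{ram} we have $D=40$ and $D^*=72$, so (c) follows from \eqref{mass}. The norm form of $\OO$ is
$t^2+x^2+10y^2+10z^2$. It represents every $p$-adic unit for every $p$, which gives (b). The only other class in the
genus is $2x^2+2y^2+3z^2-2xz$ \cite{OS}. It has $8$ automorphs, while \eqref{ram} has $16$. This gives (d).

For \eqref{kap} we have $D=2p$ with $p=19,31,37$. The forms are isotropic at all odd primes, so $\OO$ is an Eichler
order of level $p$ in the algebra ramified at $2$. This gives (b), and also (c) because $m=(p+1)/12$.
The group $\widehat\Q^\times\widehat\OO^\times$ has index $4$ in the normalizer of $\widehat\OO$. So the sum of
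$1/|\Aut(f')|$ over the genus is $m/8=(p+1)/96$. In each form the vectors with value at most $3$ span the plane $z=0$, and
the binary form on this plane has $4$ automorphs. The reflection in this plane is not integral for the second and third forms.
Hence $|\Aut(f)|\le8,4,4$, respectively, and the class of $f$ has measure at least $3/5$, $3/4$, $12/19$.
This gives (d).

Now suppose that $f$ misses an odd $M$ in the range of Theorem \ref{t1}. Choose any one term of \eqref{sum}, and call the
corresponding order and measure $\OO$ and $\nu$. Then $\ell\ge\log(M/D)\ge\ell_0$, with $\ell_0$ as in Table 1 below.
Let $F_0$ be the indicator function of the classes other than $f$. By \eqref{sum}, $\int F_0\,d\nu=1$. Define
\[
F_i:=F_{i-1}F_{i-1}^{\varpi_i},\qquad i=1,\dots,k.
\]
This is an indicator function on $X(\OO^{(i)})$, and $\int F_i\,d\nu=1$ by \eqref{shift}.
If $F_{i-1}$ has mean $\theta$, then $\|F_{i-1}-\theta\|^2=\theta(1-\theta)$. So (b), Theorem \ref{rama} and
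\eqref{shift} show that $\int F_i\,d\mu\le\theta_i$, where
\begin{equation}
\theta_i:=\theta_{i-1}^2+\eta\,\theta_{i-1}(1-\theta_{i-1}).
\label{rec}
\end{equation}
Here we used that the right side increases with $\theta_{i-1}$. In particular, on $X(\OO^{(k)})$ we have
$\mu(\supp\nu)\le\theta_k$.

We now bound $C(p,\alpha)$ from below on $X(\OO^{(k)})$. Put $u(x)=\sqrt{\nu(x)/\mu(x)}$. Then $\|u\|=1$, and
$\langle u,1\rangle^2\le\theta_k$ by Cauchy's inequality. Theorem \ref{rama} gives
\[
\langle u,T_pu\rangle\le\theta_k(p+1)+2\sqrt p.
\]
The numbers $\nu(x)a_x(\lambda)$ form a probability distribution on pairs $(x,\lambda)$. By \eqref{stat}, both $x$ and
$x_\lambda$ are distributed according to $\nu$. So $\log u(x_\lambda)-\log u(x)$ has mean zero.
The inequalities of Jensen and Cauchy give
\[
1\le\Bigg(\sum_{x\in\supp\nu}\sum_\lambda\nu(x)a_x(\lambda)\sqrt{\frac{u(x_\lambda)}{u(x)}}\Bigg)^2
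\le C(p,\alpha)\,\langle u,T_pu\rangle.
\]
Thus Lemma \ref{key} applies with $a=\theta_k$, $b=2$, $Y=y$, any
\begin{equation}
\tau\ge\theta_k+\frac{1.22(\theta_k+2)}{\sqrt y},
\label{tau}
\end{equation}
and $Z=h/(m_k\tau)$. Inserting \eqref{h}, \eqref{tower} and (c) into \eqref{keyineq}, we arrive at
\begin{equation}
G(\ell):=\Big(\frac12-\tau\Big)\ell-2\log\ell-(k+1)\log(y+1)-2\log\tau-\kappa\le0.
\label{G}
\end{equation}
We choose the parameters as follows. The entries for $\theta_k$ are computed from \eqref{rec} at $\ell=\ell_0$.

\medskip
\centerline{TABLE 1}
\[
\begin{array}{ccccccccc}
\text{FORM} & \kappa & M> & \ell_0 & k & \theta_k\le & \tau & \log(y+1)\le & G(\ell_0)> \\[2pt]
\eqref{ram} & 8 & 10^{200} & 456 & 3 & 0.0391 & 0.040 & 47.43 & 6 \\
\eqref{kap} & 8 & 10^{140} & 318 & 2 & 0.0257 & 0.026 & 45.05 & 3 \\
\eqref{ram} & 2 & 10^{60}  & 134 & 3 & 0.0866 & 0.096 & 11.26 & 1 \\
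\eqref{kap} & 2 & 10^{42}  & 92  & 2 & 0.0597 & 0.073 & 10.62 & 1
\end{array}
\]

\medskip
In each row \eqref{room} and \eqref{tau} hold at $\ell=\ell_0$. They continue to hold for larger $\ell$, since
$\eta$ and $\theta_k$ decrease while $y$ and $\ell-k\log y$ increase. Also, for $\ell\ge\ell_0$,
\[
G'(\ell)\ge\frac12-\tau-\frac2\ell-\frac{(k+1)\kappa}{\ell+10\kappa}>0.
\]
So $G(\ell)>0$, which contradicts \eqref{G}. Theorem \ref{t1} is proved.

\section{Ternary forms with arbitrary discriminant.}

To obtain a two-sided estimate, we replace the products in Section 4 by averages.
Let $f$, $\epsilon$, $A$, $M$ be as in Theorem \ref{t2}. We take $\kappa=8$ and put $N=D^*/\epsilon^2$.
Since $D\ge2$, we have $N\ge3$ and $A>354$.

Consider one term of \eqref{sum}, and again call its order and measure $\OO$ and $\nu$. Then
$\ell\ge\log(M/D)\ge1.4A\log A$. As $\log(1.4\log A)\le0.4\log A$, it follows that
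\begin{equation}
\ell\ge(50\log N+300)\log\ell,\qquad \log\ell>7.9.
\label{big}
\end{equation}
In particular, $y+1\le\ell^8$ and $\eta<10^{-4}$.

Let $x_0\in X$ be any point, and let $X_0$ be its component. We claim that
\begin{equation}
\left|\frac{\nu(x_0)}{\mu(x_0)}-\frac{\nu(X_0)}{\mu(X_0)}\right|<\epsilon.
\label{claim}
\end{equation}
Suppose not. Let $\mathbf 1_{x_0}$ be the indicator function of $x_0$, and put
\[
\Phi_0:=\mathbf 1_{x_0}-\Pi\mathbf 1_{x_0},\qquad \delta:=\Big|\int\Phi_0\,d\nu\Big|.
\]
Then $\delta\ge\epsilon\mu(x_0)$ and $\|\Phi_0\|^2\le\mu(x_0)$. By \eqref{mass}, $\mu(x_0)\ge1/(12m)\ge1/D^*$.
Hence,
\[
\frac{\|\Phi_0\|^2}{\delta^2}\le N,\qquad \frac1{\delta^2}\le N^2.
\]
We take
\[
k:=\lceil1.45\log(200N)\rceil\le1.45\log N+8.69.
\]
Condition \eqref{room} follows from \eqref{big}. Define
\[
\Phi_i:=\frac{\Phi_{i-1}+\Phi_{i-1}^{\varpi_i}}2,\qquad i=1,\dots,k.
\]
Then $|\Phi_i|\le1$. Right translation permutes the components, so $\Pi\Phi_i=0$.
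By \eqref{shift} and Theorem \ref{rama},
\[
\Big|\int\Phi_k\,d\nu\Big|=\delta,\qquad
\|\Phi_k\|^2\le\Big(\frac{1+\eta}2\Big)^k\|\Phi_0\|^2\le\frac{\delta^2}{200}.
\]

From now on we work on $X(\OO^{(k)})$. Applying Cauchy's inequality to \eqref{stat}, we get
\[
\delta^2\le C(p,\alpha)\int T_p(\Phi_k^2)\,d\nu.
\]
We split $\Phi_k^2$ into $\Pi\Phi_k^2$ and $(1-\Pi)\Phi_k^2$. The function $T_p\Pi\Phi_k^2$ is nonnegative and constant
on components, and its mean is $(p+1)\|\Phi_k\|^2$. By \eqref{comp}, its $\nu$-integral is at most twice this mean.
The function $T_p(1-\Pi)\Phi_k^2$ has norm at most $2\sqrt p$. The density $\nu/\mu$ satisfies
\[
\|\nu/\mu\|^2\le\max_x\frac1{\mu(x)}\le12m_k\le N\ell^{8k}.
\]
Combining these estimates, we find that
\[
1\le C(p,\alpha)\Big(\frac{p+1}{100}+2N^{5/2}\ell^{4k}\sqrt p\Big).
\]
In view of \eqref{h}, we may apply Lemma \ref{key} with
\[
a=\frac1{100},\quad b=2N^{5/2}\ell^{4k},\quad Y=10^5N^5\ell^{8k},\quad\tau=\frac1{50},\quad
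Z=\frac{84\,e^{\ell/2}}{N\ell^{8k+2}}.
\]
Inequality \eqref{keyineq} then gives
\[
0.48\,\ell\le(16k+2)\log\ell+6\log N+11.2.
\]
Since $16k+2\le23.2\log N+141.1$ and $\log\ell>7.9$, we deduce that
\[
\ell\le(50\log N+298)\log\ell.
\]
This contradicts \eqref{big}, and \eqref{claim} is proved.

We apply \eqref{claim} to every $\nu_j$ in \eqref{sum}, with $x_0$ the point that gives the lattice $L$.
By \eqref{comp}, either $\nu_j(X_0)/\mu(X_0)\ge1$, or both fractions in \eqref{claim} vanish. Moreover,
\begin{equation}
R^*_f(M)=\sum_j\frac{h_j}m\,\frac{\nu_j(x_0)}{\mu(x_0)},\qquad
R^*_{\spn f}(M)=\sum_j\frac{h_j}m\,\frac{\nu_j(X_0)}{\mu(X_0)}.
\label{two}
\end{equation}
Theorem \ref{t2} follows on summing over $j$.

It remains to prove Corollary \ref{c1}. Suppose that $M\ge M_0$ is primitively represented by the genus of $f$,
but is not represented by $f$. Theorem \ref{t2} with $\epsilon=1$ forces $R^*_{\spn f}(M)=0$.
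By \eqref{two}, the value $0$ occurs in \eqref{comp}. So $\Q(\sqrt{-DM})$ is unramified outside $D$, and therefore
\begin{equation}
\text{the square free parts of $M$ and of $DM$ divide $D$.}
\label{exc}
\end{equation}

A locally represented positive integer can be written as $Mc^2$, with $M$ primitively represented by the genus.
If its square free part is at least $M_0$, then $M\ge M_0$, and \eqref{exc} fails because $M_0>D$.
So $f$ represents $M$, and (i) follows.

For (ii), let $M$ be the least locally represented positive integer missed by $f$. No integer $M/c^2$ with $c>1$ is
locally represented, for otherwise $f$ would represent it and hence $M$. In particular, the genus represents $M$ primitively.
Suppose that $M\ge M_0$. By \eqref{exc}, the square free part $t$ of $DM$ divides $D$.

For every $p$, the order $\OO\otimes\Z_p$ has index dividing $D$ in a maximal order. This maximal order contains a
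trace zero square root of $-t$, because $\Q(\sqrt{-t})$ embeds in $B$ and all local maximal orders are conjugate.
So $D\sqrt{-t}\in L\otimes\Z_p$, which shows that $D^3t$ is locally represented by $f$.
The ratio of $M$ and $D^3t$ is a rational square. Thus we can write
\[
M=gc^2,\qquad D^3t=gc'^2,\qquad \gcd(c,c')=1,
\]
with $g$ an integer. At each prime one of $c$, $c'$ is a unit, so $g$ is locally represented.
Hence $c=1$ and $M\le D^4<M_0$, a contradiction. This proves (ii).

Finally, an integer $D\le10^6$ has at most seven prime factors. So $D^*<3.5\cdot10^6$ and $A<1054$, which gives
$M_0<10^{4800}$.

\end{document}
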